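\documentclass[conference]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand*{\V}{\mathcal{V}}
\newcommand*{\vle}{\sqsubseteq}
\newcommand*{\vJoin}{\bigsqcup}
\newcommand*{\id}{\mathsf{id}}
\newcommand*{\Set}{\mathsf{Set}}
\newcommand*{\VCat}{\V\text{-}\mathsf{Cat}}
\newcommand*{\frel}[2]{#1\nrightarrow #2}
\newcommand*{\rev}[1]{{#1}^\circ}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}

\begin{document}

\title{Composing Lax Couplings by Gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Lax couplings give a common description of simulation preorders and
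  transport distances on coalgebras. They owe this role to a theorem of
  Wild and Schr\"oder: for a cool functor that preserves exact squares,
  every well-behaved predicate lifting induces a distributorial lax
  extension. We give a short elementary proof. The original calculation
  with diagonal relations is replaced by two inequalities. One glues two
  couplings into a \emph{pair} of elements over the triple product, and
  the other allows any span to act as a coupling. Lax preservation of
  composition then takes three lines. We also treat empty sets, which
  the original argument does not cover. The theorem holds as stated over
  every integral quantale, and hence for preorders and distances. Over
  other quantales it can fail at the empty set, and we determine exactly
  when it holds.
\end{abstract}

\section{Introduction}\label{sec:intro}

\noindent To compare two states of a transition system, one needs a way
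of passing from a relation on states to a relation on their successor
structures. When the system is a coalgebra for a
functor~$F$~\cite{Rutten00}, this is the task of a \emph{lax extension}
of~$F$. Letting relations take values in a quantale~$\V$ accounts for
simulations and behavioural distances at the same time. The substantial
axiom of a lax extension is that it preserves composition laxly. This
axiom makes similarity transitive and yields the triangle inequality for
behavioural distance.

Wild and Schr\"oder~\cite{WS25} obtain lax extensions from \emph{lax
couplings}, whose marginals may deviate from the elements being
compared. The deviation is measured by a $\V$-category structure on the
sets~$FX$. Their main theorem~\cite[Theorem~VI.7]{WS25} says that the
resulting \emph{distributorial Wasserstein extension}~$W_\lambda$ is a
distributorial lax extension whenever~$F$ preserves exact squares and is
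cool, and the predicate lifting~$\lambda$ is well-behaved. The proof
encodes predicates as diagonal relations, writes $W_\lambda r$ as a
composite of five relations, and rearranges such composites in more than
twenty displayed steps, using an auxiliary commutation law for
diagonals.

Here we derive the theorem from the definitions by means of two
observations.
\begin{itemize}
\item \emph{Gluing.} Couplings over $X\times Y$ and $Y\times Z$ can both
  be extended to $X\times Y\times Z$, with the extensions as close to
  each other as the two $Y$-marginals are (Lemma~\ref{lem:glue}).
\item \emph{Spans.} An element over any span from~$X$ to~$Z$ can be used
  in place of a coupling (Lemma~\ref{lem:span}).
\end{itemize}
One of the conditions on~$\lambda$ is an inequality called
$\V$-normality. Gluing produces its left-hand side, and the span lemma
bounds its right-hand side. This proves the composition axiom. The
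axioms for graphs of functions are further instances of the span lemma.

The original statement needs one correction. Coolness concerns
surjections, and in~\cite{WS25} it is applied to the projections of
$X\times Y\times Z$ to $X\times Y$ and $Y\times Z$. These need not be
surjective if~$X$ or~$Z$ is empty. We supply the missing case. No
additional hypothesis is needed if~$\V$ is integral, as are all concrete
quantales in~\cite{WS25}. For arbitrary~$\V$ the literal statement is
false (Example~\ref{ex:empty}), and we give a necessary and sufficient
condition for it, which only concerns the empty set. Thus we prove the
theorem in every instance in which it is true.

\subsection{Related Work}

\noindent The theorem and its hypotheses are due to Wild and
Schr\"oder~\cite{WS25}, and theirs is the only earlier proof that we
know of. We retain from it the passage to the triple product, and the
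use there of exactness, coolness and $\V$-normality in that order.
Remark~\ref{rem:compare} lists the parts that we dispense with. Exact
squares originate with Guitart~\cite{Guitart80}; see~\cite{BKPV13} for
their role in enriched relation lifting.

For exact couplings, the corresponding result appears in the work of
Hofmann~\cite[Theorem~3.5]{Hofmann07}, with variants
in~\cite{BBKK18,BKP23} and~\cite[Theorem~6.7]{WS22}. Gluing is the
standard route to the triangle inequality in optimal
transport~\cite{Villani09}. Baldan et al.~\cite[Lemma~5.18]{BBKK18}
transfer it to functors that preserve weak pullbacks, and
Lemma~\ref{lem:glue} is a lax version of their lemma. The idea behind
Lemma~\ref{lem:span} is also familiar for exact couplings. It underlies
the independence of the Barr extension~\cite{Barr70} from the choice of
span, as well as the description of the Wasserstein lifting as a direct
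image by Bonchi et al.~\cite{BKP23}.

For ordered functors, Hughes and Jacobs~\cite{HJ04} derive preservation
of composition from stability conditions. In that setting, the two
halves of coolness are left and right stability~\cite{FFP09} restricted
to surjections. Coupling-style constructions also occur in recent work
on conformances between systems of different types~\cite{GNRSW26}, of
which we have seen only excerpts.

\subsection{Organization}

\noindent Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:exact} states the hypotheses on the functor and proves
the gluing lemma. Section~\ref{sec:wasserstein} contains the span lemma
and the proof of the theorem. The counterexamples in
Section~\ref{sec:examples} are not needed for the proof. No argument
relies on a result from the literature.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantales}

\noindent Throughout, $(\V,\vle,\otimes,k)$ is a \emph{quantale}: a
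complete lattice with a commutative monoid structure $(\otimes,k)$ that
distributes over all joins~$\vJoin$. It is \emph{integral} if~$k$ is the
top element~$\top$. The Boolean quantale is integral. So are
$[0,\infty]$ with addition and $[0,1]$ with truncated addition, both
ordered by~$\ge$.

A \emph{predicate} on a set~$X$ is a map $X\to\V$. Predicates are
ordered and multiplied pointwise, and $k_X$, $\top_X$ denote constant
predicates. A \emph{$\V$-relation} $r\colon\frel{X}{Y}$ is a predicate
on $X\times Y$. Its converse is $\rev r(y,x)=r(x,y)$, and its composite
with $s\colon\frel{Y}{Z}$ is
\begin{equation*}
  \textstyle(s\cdot r)(x,z)=\vJoin_{y\in Y}r(x,y)\otimes s(y,z).
\end{equation*}
We identify a function~$f$ with the $\V$-relation that has value~$k$ at
the pairs $(x,f(x))$ and~$\bot$ elsewhere.

A \emph{$\V$-category} is a set with a $\V$-relation~$d$ that is
reflexive, $k\vle d(a,a)$, and transitive,
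$d(a,b)\otimes d(b,c)\vle d(a,c)$. A functor $F\colon\Set\to\VCat$ is a
set functor together with such a structure on each~$FX$, always
written~$d$, such that
\begin{equation}\label{eq:mono}
  d(a,b)\vle d(Ff(a),Ff(b))
\end{equation}
for all $f\colon X\to Y$ and $a,b\in FX$. We fix such a functor~$F$.

\begin{conv}
  Subscripts denote marginals. For instance, if
  $t\in F(X\times Y\times Z)$, then $t_{XY}\in F(X\times Y)$ and
  $t_X\in FX$ are its images under~$F$ applied to the projections.
  Subscripts refer to the positions of the factors, even if some of the
  sets coincide. By functoriality, $(t_{XY})_X=t_X$, and so on.
\end{conv}

\subsection{Distributorial lax extensions}

\begin{defn}
  A \emph{lax extension} of~$F$ assigns to each $r\colon\frel{X}{Y}$ a
  $\V$-relation $Lr\colon\frel{FX}{FY}$, subject to
  \begin{align*}
    &\text{(L1)} && r\vle r'\implies Lr\vle Lr',\\
    &\text{(L2)} && Ls\cdot Lr\vle L(s\cdot r),\\
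    &\text{(L3)} && Ff\vle Lf\quad\text{and}\quad
                    \rev{(Ff)}\vle L(\rev f)
  \end{align*}
  for all $r,r'\colon\frel{X}{Y}$, $s\colon\frel{Y}{Z}$ and
  $f\colon X\to Y$. It is \emph{distributorial} if, moreover, we always
  have
  \begin{align*}
    &\text{(D)} && d\vle L(\id_X),\\
    &\text{(D$'$)} && d(a',a)\otimes Lr(a,b)\otimes d(b,b')\vle Lr(a',b').
  \end{align*}
\end{defn}
\noindent For a lax extension, the last two conditions are
equivalent~\cite{WS25}. We will simply verify both.

\section{Exact squares and gluing}\label{sec:exact}

\noindent A commuting square $f\cdot i=g\cdot j$ of functions
$i\colon P\to A$, $j\colon P\to B$, $f\colon A\to C$, $g\colon B\to C$
is \emph{exact} if it is a weak pullback, that is, if every pair $(x,y)$
with $f(x)=g(y)$ lies in the image of $\langle i,j\rangle$. We state the
hypotheses of~\cite{WS25} in terms of elements.

\begin{defn}
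  The functor~$F$ \emph{preserves exact squares} if, for each exact
  square as above and all $a\in FA$, $b\in FB$,
  \begin{multline}\label{eq:exact}
    d(Ff(a),Fg(b))\\
    \textstyle\vle\vJoin_{w\in FP}d(a,Fi(w))\otimes d(Fj(w),b).
  \end{multline}
  It is \emph{cool} if, for each surjection $h\colon P\to A$ and all
  $w\in FP$, $a\in FA$,
  \begin{align}
    d(a,Fh(w))&\textstyle\vle\vJoin\{d(t,w)\mid Fh(t)=a\},
      \label{eq:cool1}\\
    d(Fh(w),a)&\textstyle\vle\vJoin\{d(w,t)\mid Fh(t)=a\}.
      \label{eq:cool2}
  \end{align}
\end{defn}

\noindent We need only one kind of exact square. The set
$X\times Y\times Z$ is the pullback of $X\times Y$ and $Y\times Z$
over~$Y$, and for this square~\eqref{eq:exact} reads
\begin{equation}\label{eq:triple}
  \textstyle d(u_Y,v_Y)\vle\vJoin_w d(u,w_{XY})\otimes d(w_{YZ},v),
\end{equation}
where $u\in F(X\times Y)$, $v\in F(Y\times Z)$, and~$w$ ranges over
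$F(X\times Y\times Z)$.

If $u_Y\neq v_Y$, then~$u$ and~$v$ have no common extension to the
triple product. We therefore extend them separately.

\begin{lem}[Gluing]\label{lem:glue}
  Let~$F$ be cool and preserve exact squares, and let~$X$ and~$Z$ be
  non-empty. For all $u\in F(X\times Y)$ and $v\in F(Y\times Z)$,
  \begin{equation*}
    \textstyle d(u_Y,v_Y)\vle\vJoin\{d(t,t')\mid t_{XY}=u,\ t'_{YZ}=v\},
  \end{equation*}
  where $t,t'\in F(X\times Y\times Z)$.
\end{lem}
\begin{proof}
  The projections to $X\times Y$ and $Y\times Z$ are surjective. So
  by~\eqref{eq:cool1}, \eqref{eq:cool2} and transitivity, each term
  in~\eqref{eq:triple} satisfies
  \begin{align*}
    d(u,w_{XY})\otimes d(w_{YZ},v)
    &\textstyle\vle\vJoin_{t,t'}d(t,w)\otimes d(w,t')\\
    &\textstyle\vle\vJoin_{t,t'}d(t,t'),
  \end{align*}
  with $t,t'$ ranging as in the claim.
\end{proof}

\section{The Distributorial Wasserstein Extension}\label{sec:wasserstein}

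\begin{defn}[Well-behaved predicate lifting~\cite{WS25}]
  A \emph{predicate lifting}~$\lambda$ sends each predicate~$p$ on a
  set~$X$ to a predicate $\lambda(p)$ on~$FX$, and is \emph{natural}:
  $\lambda(p\circ h)=\lambda(p)\circ Fh$ for all functions~$h$ into~$X$.
  It is \emph{well-behaved} if it is monotone in~$p$, \emph{preserves
  the unit} in the sense that $k_{FX}\vle\lambda(k_X)$, and is
  \emph{$\V$-normal}:
  \begin{multline}\label{eq:normal}
    \lambda(p)(t)\otimes d(t,t')\otimes\lambda(q)(t')\\
    \textstyle\vle\vJoin_{w\in FX}
      d(t,w)\otimes\lambda(p\otimes q)(w)\otimes d(w,t')
  \end{multline}
  for all predicates $p,q$ on~$X$ and all $t,t'\in FX$.
\end{defn}

\begin{defn}[Distributorial Wasserstein extension~\cite{WS25}]
  For $r\colon\frel{X}{Y}$, $a\in FX$ and $b\in FY$, put
  \begin{equation}\label{eq:W}
    \textstyle W_\lambda r(a,b)=
    \vJoin_{u}d(a,u_X)\otimes\lambda(r)(u)\otimes d(u_Y,b),
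  \end{equation}
  where~$u$ ranges over $F(X\times Y)$.
\end{defn}

\noindent The terms on the right of~\eqref{eq:normal} resemble those
in~\eqref{eq:W}. The next lemma turns this resemblance into an
inequality.

\begin{lem}[Spans]\label{lem:span}
  Let~$\lambda$ be a monotone predicate lifting. Let
  $r\colon\frel{X}{Y}$, let $f\colon P\to X$ and $g\colon P\to Y$, and
  let $p\vle r\circ\langle f,g\rangle$ be a predicate on~$P$. Then for
  all $t,w,t'\in FP$,
  \begin{equation*}
    d(t,w)\otimes\lambda(p)(w)\otimes d(w,t')
    \vle W_\lambda r(Ff(t),Fg(t')).
  \end{equation*}
\end{lem}
\begin{proof}
  Put $u=F\langle f,g\rangle(w)$. By~\eqref{eq:mono}, monotonicity and
  naturality, the three factors are bounded by $d(Ff(t),u_X)$,
  $\lambda(r)(u)$ and $d(u_Y,Fg(t'))$, respectively. The product of
  these is a term of~\eqref{eq:W}.
\end{proof}

\noindent If~$X$ or~$Z$ is empty, there is just one $\V$-relation
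$o\colon\frel{X}{Z}$. Write $\tau(a)=\lambda(\top_A)(a)$ for any set~$A$
and $a\in FA$. We say that \emph{condition}~(E) holds if
\begin{equation}\tag{E}
  \tau(a)\otimes W_\lambda o(a,c)\otimes\tau(c)\vle W_\lambda o(a,c)
\end{equation}
for all such $X,Z$ and all $a\in FX$, $c\in FZ$. Over an integral
quantale this is automatic, since then $\tau(a),\tau(c)\vle k$.

\begin{thm}\label{thm:main}
  Let $F\colon\Set\to\VCat$ be cool and preserve exact squares, and
  let~$\lambda$ be well-behaved. If~$\V$ is integral, then~$W_\lambda$
  is a distributorial lax extension.

  For arbitrary~$\V$, all axioms hold except possibly the instances
  of~\textup{(L2)} in which~$X$ or~$Z$ is empty, and~$W_\lambda$ is a
  distributorial lax extension iff~\textup{(E)} holds.
\end{thm}
\begin{proof}
  Write $W=W_\lambda$. Axioms (L1) and (D$'$) are read off
  from~\eqref{eq:W}, since~$\lambda$ is monotone and~$d$ is transitive.

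  For $f\colon X\to Y$, apply Lemma~\ref{lem:span} to the spans
  $(\id_X,f)$ and $(f,\id_X)$, with $p=k_X$ and $w=t$. As~$\lambda$
  preserves the unit, $d(t,t')$ lies below both $Wf(t,Ff(t'))$ and
  $W(\rev f)(Ff(t),t')$. Taking $t=t'$ gives~(L3), and taking $f=\id_X$
  gives~(D).

  For (L2), let $r\colon\frel{X}{Y}$ and $s\colon\frel{Y}{Z}$. Expand
  $Ws\cdot Wr$ using~\eqref{eq:W}. By transitivity on~$FY$ and (D$'$)
  for $W(s\cdot r)$, it suffices to show that
  \begin{equation}\label{eq:goal}
    \lambda(r)(u)\otimes d(u_Y,v_Y)\otimes\lambda(s)(v)
    \vle W(s\cdot r)(u_X,v_Z)
  \end{equation}
  for all $u\in F(X\times Y)$ and $v\in F(Y\times Z)$.

  \emph{Non-empty $X$ and $Z$.} By Lemma~\ref{lem:glue}, we may replace
  $d(u_Y,v_Y)$ in~\eqref{eq:goal} with $d(t,t')$, where $t_{XY}=u$ and
  $t'_{YZ}=v$. Put $p(x,y,z)=r(x,y)$ and $q(x,y,z)=s(y,z)$, so that
  $(p\otimes q)(x,y,z)\vle(s\cdot r)(x,z)$. Naturality, $\V$-normality
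  and Lemma~\ref{lem:span} give, in this order,
  \begin{align*}
    &\lambda(r)(u)\otimes d(t,t')\otimes\lambda(s)(v)\\
    &\quad=\lambda(p)(t)\otimes d(t,t')\otimes\lambda(q)(t')\\
    &\quad\textstyle\vle\vJoin_w
       d(t,w)\otimes\lambda(p\otimes q)(w)\otimes d(w,t')\\
    &\quad\vle W(s\cdot r)(t_X,t'_Z).
  \end{align*}
  Since $t_X=u_X$ and $t'_Z=v_Z$, this proves~\eqref{eq:goal}.

  \emph{Empty $X$ or $Z$.} Now $s\cdot r=o=k_{X\times Z}$.
  By~\eqref{eq:triple}, \eqref{eq:mono} and preservation of the unit,
  \begin{align*}
    &d(u_Y,v_Y)\\
    &\quad\textstyle\vle\vJoin_w
      d(u_X,w_X)\otimes\lambda(o)(w_{XZ})\otimes d(w_Z,v_Z)\\
    &\quad\vle Wo(u_X,v_Z).
  \end{align*}
  For integral~$\V$ this implies~\eqref{eq:goal}, which completes the
  proof of the first claim.

  For arbitrary~$\V$, monotonicity and naturality give
  $\lambda(r)(u)\vle\tau(u_X)$ and $\lambda(s)(v)\vle\tau(v_Z)$,
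  so~\eqref{eq:goal} follows from the last display and~(E). Conversely,
  Lemma~\ref{lem:span} for the identity span gives
  $\tau(a)\vle W\top(a,a)$, where~$\top$ is the greatest endorelation.
  Hence~(E) follows from $W\top\cdot Wo\cdot W\top\vle Wo$, which is a
  consequence of~(L2).
\end{proof}

\begin{rem}\label{rem:compare}
  In~\cite{WS25}, the composite obtained from $\V$-normality still has
  to be brought into the shape of $W_\lambda(s\cdot r)$. This involves
  absorbing a structure relation at each end, refactoring both
  projections through $X\times Z$, commuting a diagonal relation past a
  map, and cancelling that map against its converse. Axiom~(L3) is
  established by a second calculation with diagonals. The single choice
  of~$u$ in Lemma~\ref{lem:span} replaces all of this. The steps
  preceding $\V$-normality reduce to Lemma~\ref{lem:glue} and naturality
  itself, so diagonal relations and their commutation law are not needed
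  anywhere.
\end{rem}

\begin{rem}
  Condition~(E) is vacuous if $F\emptyset=\emptyset$. It also holds if
  every~$FX$ is discrete, which is the case of exact couplings. Indeed,
  $W_\lambda o(a,c)$ is then the join of the values $\tau(w)$ over all
  $w\in F\emptyset$ with marginals~$a$ and~$c$. For such~$w$, naturality
  gives $\tau(a)=\tau(w)=\tau(c)$, and~\eqref{eq:normal} gives
  $\tau(w)\otimes\tau(w)\vle\tau(w)$.
\end{rem}

\section{Examples}\label{sec:examples}

\noindent In the following examples, $d$ comes from a preorder~$\le$:
$d(a,b)=k$ if $a\le b$, and $d(a,b)=\bot$ otherwise.

\subsection{Failure at the empty set}

\begin{expl}\label{ex:empty}
  Let~$\V$ be the chain $\bot\sqsubset k\sqsubset\top$, with unit~$k$,
  with~$\bot$ absorbing, and with $\top\otimes\top=\top$. Let
  $FX=X+\{*\}$, where $a\le b$ iff $a=b$ or $b=*$.

  To check~\eqref{eq:exact}, let $Ff(a)\le Fg(b)$. If $b=*$, take $w=*$.
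  Otherwise $a\neq*$ and $f(a)=g(b)$, so a suitable $w\in P$ exists by
  exactness. In~\eqref{eq:cool1} and~\eqref{eq:cool2}, take $t=w$ if
  $a=Fh(w)$. The only other case to consider in~\eqref{eq:cool1} is
  $w=*$, where any preimage~$t$ of~$a$ will do. In~\eqref{eq:cool2} it
  is $a=*$, where we take $t=*$. So~$F$ preserves exact squares and is
  cool.

  Independently of~$p$, put $\lambda(p)(x)=\top$ for $x\in X$ and
  $\lambda(p)(*)=k$. This is natural and monotone, and preserves the
  unit. If $t\le t'$, then
  $\lambda(p)(t)\otimes\lambda(q)(t')=\lambda(p\otimes q)(t)$,
  so~\eqref{eq:normal} holds with $w=t$.

  Now take $X=\{x\}$ and $o\colon\frel{X}{\emptyset}$. Then
  $W_\lambda(\id_X)(x,x)=\top$ and $W_\lambda o(x,*)=k$. At $(x,*)$, the
  composite $W_\lambda o\cdot W_\lambda(\id_X)$ therefore has
  value~$\top$, whereas $W_\lambda(o\cdot\id_X)$ has value~$k$.
  Thus~(L2) fails, although all hypotheses
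  of~\cite[Theorem~VI.7]{WS25} are met.
\end{expl}

\subsection{Independence of the hypotheses}

\noindent For non-empty~$X$ and~$Z$, our proof of~(L2) uses each
of~\eqref{eq:exact}, \eqref{eq:cool1}, \eqref{eq:cool2}
and~\eqref{eq:normal} exactly once. None of them can be omitted, even
over the Boolean quantale. In each example below, (L2) fails while all
the remaining hypotheses hold. Note that discretely ordered functors are
always cool.

\begin{expl}[Without exact squares]
  Take the functor of Aczel and Mendler~\cite{AM89}, for which~$FX$
  consists of the triples over~$X$ with at most two distinct entries.
  Order it discretely, and let~$\lambda$ be constantly true. Then
  $W_\lambda r$ relates two elements iff they have an exact coupling.
  Both $(0,0,1)$ and $(0,1,1)$ have a coupling with $(0,0,0)$. They have
  none with each other, as it would contain three distinct pairs.
\end{expl}

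\begin{expl}[Without $\V$-normality]
  Order $FX=X^2$ discretely, and put
  $\lambda(p)(x_1,x_2)=p(x_1)\lor p(x_2)$. On $\{0,1\}$, let
  $r=\{(0,0)\}$ and $s=\{(1,1)\}$. Both $W_\lambda r$ and $W_\lambda s$
  relate $(0,1)$ to itself, but $W_\lambda(s\cdot r)$ is empty.
\end{expl}

\begin{expl}[Without one half of coolness]
  Let $FX=X^2+X$, writing $[x]$ for elements of the second summand, and
  let $(x,x)<[x]$ be the only strict inequalities. Put
  $\lambda(p)(x_1,x_2)=p(x_1)\land p(x_2)$, and let $\lambda(p)([x])$ be
  true. Then~$\lambda$ is well-behaved, with $w=t'$
  in~\eqref{eq:normal}.

  If $Ff(a)=Fg(b)$, a witness for~\eqref{eq:exact} is found
  componentwise. If $Ff(a)<Fg(b)$, then $b=[y]$, and replacing~$b$ with
  $(y,y)\le b$ leads back to the first case. Condition~\eqref{eq:cool1}
  holds too: if $a<Fh(w)$, then $w=[x]$, and we take $t=(x,x)$.

  On $\{0,1\}$, let~$r$ be the full relation and~$s$ the empty one. Then
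  $W_\lambda r$ relates $(0,1)$ to $(0,0)$, and $W_\lambda s$ relates
  $(0,0)$ to~$[0]$ via the coupling $[(0,0)]$. However,
  $\lambda(s\cdot r)$ holds only on the second summand, and $(0,1)$ lies
  below no element~$[x]$. So $W_\lambda(s\cdot r)$ relates $(0,1)$ to
  nothing, and~(L2) fails.

  Reversing the order preserves~\eqref{eq:exact} and~\eqref{eq:normal},
  exchanges~\eqref{eq:cool1} with~\eqref{eq:cool2}, and replaces
  $W_\lambda r$ with $\rev{(W_\lambda(\rev r))}$. This gives the
  corresponding example for the other half of coolness.
\end{expl}

\section{Conclusion and future work}\label{sec:conclusion}

\noindent The composition of lax couplings comes down to gluing,
followed by $\V$-normality and projection along a span. Together with a
short argument for empty sets, this proves the theorem of Wild and
Schr\"oder over all integral quantales, and identifies~(E) as the precise
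requirement over all others. Since gluing is a property of the functor
alone, one may ask whether some form of it holds for the divergences
used in unbalanced optimal transport, whose coalgebraic treatment is
left open in~\cite{WS25}.

\end{document}
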